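# Observing Causality: Fully Abstract Game Semantics for Weak Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent game semantics describes a program by the causal dependencies between its calls and returns. Under sequential consistency, much of this information is unobservable. We show that it becomes observable under the C/C++ memory model, and obtain full abstraction for higher-order shared-memory concurrency on weak memory.

For release/acquire memory, a play is a partial order on moves. Inclusion of sets of plays is exactly contextual refinement, at all types and with no quotient. The denotations of programs are exactly the recursively enumerable saturated sets, and a monotonicity condition exactly bans weak behaviour. For the atomics of the RC20 model of C++20, with relaxed accesses and fences, we give a finer compositional model and an explicit fully abstract projection of it. To our knowledge, these are the first full abstraction results for a higher-order language over a weak memory model.

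## Introduction

When may one concurrent procedure replace another? A fully abstract semantics answers by naming the object that a context sees. For higher-order programs with shared memory, Ghica and Murawski showed that this object is a set of interleavings of calls and returns [GM08].

Castellan and Clairambault refined interleavings into partial orders of causal dependencies [CC24]. This let them separate parallelism from interference, and so extend Abramsky's programme of matching effects with conditions on strategies. But their contexts cannot see the extra structure, and full abstraction holds after a quotient. Is there a language in which causality is what one observes?

Both papers assume sequential consistency (SC), which neither mainstream processors nor C++ provide. For weak memory, the full abstraction results we know of concern first-order code. Jagadeesan, Petri and Riely treat TSO [JPR12]. Closest to us, Dodds, Batty and Gotsman treat release/acquire accesses, non-atomics and SC fences [DBG18]. Their programs are sequential loop-free blocks over fixed global variables, without relaxed accesses. There are also pomset semantics [KB18] and conditions for library abstraction [BDG13, SL23]. At higher order, Dvir, Kammar and Lahav prove adequacy of a trace semantics for release/acquire [DKL25], while recent operational game semantics still assumes SC [QJSS26].

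The two problems have a common solution: on weak memory, a context observes a partial order.

**Contributions.** We study Idealized Parallel Algol with C++ atomics, including recursion, local allocation and all higher types. We observe may-convergence.

1. Sets of partially ordered plays form a compositional and adequate model (Theorem 3.7).
2. For release/acquire memory, this model is fully abstract with no quotient, and all its recursively enumerable strategies are definable (Theorems 4.3 and 4.4).
3. A monotonicity condition captures exactly the programs without weak behaviour. Release/acquire contexts observe the causal orders of these programs, whereas SC contexts observe only their linearisations (Theorem 4.5).
4. With relaxed accesses and release, acquire and SC fences, an explicit projection of the model is fully abstract (Theorem 5.4).

We do not treat non-atomic accesses or SC accesses.

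Several ingredients are borrowed. Our tests follow the pattern of [GM08]. The idea that a component both *guarantees* and *denies* happens-before edges comes from [BDG13, DBG18]. The three views of a thread come from [KHL+17]. We handle free variables in the manner of operational game semantics [Lai07].

**Outline.** Section 1 presents the language. Section 2 decomposes the executions of an application, and Section 3 builds the model. Section 4 treats release/acquire memory, and Section 5 the full language.

## 1. The Language and its Fragments

### 1.1. Types and terms

Types are built by arrows from the ground types $\mathbb U,\mathbb B,\mathbb N$. We start from call-by-name parallel PCF [CC24]. It has recursion $Y$, arithmetic, conditionals, sequencing, and sequential and parallel $\mathbf{let}$ at ground types. We write $M\parallel N$ for parallel composition of commands and $\mathbf{assume}(B)$ for $\mathbf{if}\,B\ \mathbf{skip}\ \bot$. We add three things.

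- **References.** In $\mathbf{new}\ x:=n\ \mathbf{in}\ M$, the term $M$ is ground and $x$ has type $\mathbf{ref}=\mathbb N\to\mathbb N$. As in [CC24], bad variables are allowed, so a reference is just its methods. We pack these into one function, applied to the code of an operation. The operations are load, store, exchange, fetch-and-add ($\mathsf{faa}$) and compare-and-swap. Reading is *acquiring* or *relaxed*, and writing is *releasing* or *relaxed*.
- **Fences.** There are commands $\mathsf{acq}$ and $\mathsf{rel}$, and a distinguished variable $\mathsf{sc}:\mathbb U$ for the SC fence.
- **Choice.** We include $M\oplus N$ at ground types. It adds no distinguishing power, since it can be implemented by a race between two $\mathsf{faa}$ operations on a fresh location.

### 1.2. Executions

A *memory event* is a fence or an access. An access records a location, its modes, and a value read, a value written, or both. In the last case it is an *update*.

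The judgement $M\Downarrow v\triangleright G$ says that the ground term $M$ may return $v$ after performing the finite poset of events $G$. The order of $G$ is *program order*, $\mathsf{po}$. We write $;$ and $\parallel$ for series and parallel composition of posets.

- A value $v$ satisfies $v\Downarrow v\triangleright\emptyset$. A fence produces one event.
- The terms $(\lambda x.M)N\vec N$ and $Y M\vec N$ have the judgements of $M[N/x]\vec N$ and $M(YM)\vec N$. The term $M_1\oplus M_2$ has those of either $M_i$.
- If $N\Downarrow w\triangleright G$ and $M[w/x]\Downarrow v\triangleright H$, then $\mathbf{let}\ x=N\ \mathbf{in}\ M\Downarrow v\triangleright G;H$. Conditionals, sequencing and arithmetic are similar. Parallel $\mathbf{let}$ produces $(G_1\parallel G_2);H$.
- If $M[\ell/x]\Downarrow v\triangleright G$ for a fresh location $\ell$, then $\mathbf{new}\ x:=n\ \mathbf{in}\ M\Downarrow v\triangleright e;G$, where $e$ is the *initial write* of $n$ to $\ell$.
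- If $N\Downarrow w\triangleright G$, then $\ell\,N\Downarrow v\triangleright G;e$, where $e$ performs on $\ell$ the operation with code $w$ and returns $v$. The value read is arbitrary.

The memory model then filters these posets.

**Definition 1.1.** An *execution* on $G$ consists of:

- a total order $\mathsf{mo}$ on the writes to each location, starting with the initial write;
- a relation $\mathsf{rf}$ giving each reading event one write of the same location and value.

Each update must read from its immediate $\mathsf{mo}$-predecessor, and $\mathsf{po}\cup\mathsf{rf}$ must be acyclic.

Rank the accesses to a location by $\mathsf{mo}$, placing all loads that read from a write at one rank just after it. Write $e\mathrel{\mathsf{eco}}e'$ if $e$ has smaller rank than $e'$.

Let $w$ be a non-initial write with $w\mathrel{\mathsf{rf}^+}e$. Suppose that $f$ is either $w$ itself, releasing, or a release fence $\mathsf{po}$-before $w$. Suppose that $f'$ is either $e$ itself, acquiring, or an acquire fence $\mathsf{po}$-after $e$. Then we write $f\mathrel{\mathsf{sw}}f'$. *Happens-before* is $\mathsf{hb}=(\mathsf{po}\cup\mathsf{sw})^+$.

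The execution is *coherent* if there is no pair with $e\mathrel{\mathsf{eco}}e'$ and $e'\mathrel{\mathsf{hb}}e$. A closed command *converges* if it has a coherent execution. A program $P$ that uses $\mathsf{sc}$ is run as
$$\mathbf{new}\ g:=0\ \mathbf{in}\ P[\mathsf{sc}_g/\mathsf{sc}],\qquad \mathsf{sc}_g=\mathsf{acq};\ \mathsf{faa}(g,0);\ \mathsf{rel},$$
where the update is acquiring and releasing.

This is the atomic part of RC20 [ML21]. That model is RC11 [LVK+17] with the release sequences of C++20, and with SC fences treated as updates, following [LGV16].

### 1.3. Fragments and observational refinement

Fragments restrict the fences, and the operations that allocated locations answer. Other operations block.

- $\mathsf{IA}_{20}$ is the whole language.
- $\mathsf{IA}_{\mathsf{ra}}$ has no fences and no relaxed modes. Here $\mathsf{hb}=(\mathsf{po}\cup\mathsf{rf})^+$.
- $\mathsf{IA}_{\mathsf{at}}$ is the part of $\mathsf{IA}_{\mathsf{ra}}$ whose only operations are exchange and $\mathsf{faa}$.

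In $\mathsf{IA}_{\mathsf{at}}$, every linearisation of $\mathsf{hb}$ is an SC interleaving, and every SC interleaving gives a coherent execution. Loads, stores and semaphores are definable. So this is the language of [CC24], up to the packaging of references.

Write $M\lesssim_{\mathcal L}N$ if $C[N]$ converges whenever $C[M]$ does, for all contexts $C$ of $\mathcal L$. By the usual standardisation argument for call-by-name, judgements are invariant under $\beta$-conversion. It therefore suffices to consider terms that are closed, except possibly for $\mathsf{sc}$, and contexts of the form $T\,[-]$.

## 2. Open Executions

We first describe how a term interacts with its arguments. The memory model plays no role in this section.

### 2.1. Positions and frames

A *position* on $A_1\to\dots\to A_k\to\mathbb X$ is a finite tree of *calls*. Its root carries a value of $\mathbb X$. Each child of the root has a tag $i\le k$ and is the root of a position on $A_i$. These are the complete positions of [CC24]. We work up to isomorphism of positions.

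Calls at even depth are *negative*, and the others *positive*. A call $c$ has two *moves*: a question $?c$ of the same polarity, and an answer $!c$ of the opposite polarity. The moves of the root are the *initial* and *final* moves. The *bracket order* is generated by $?c<{!c}$, together with $?c<{?d}$ and $!d<{!c}$ for each child $d$ of $c$.

**Definition 2.1.** *Bodies* $D$ and *blocks* $G$ are the posets generated by
$$D::={?d}\,;G\,;{!d}\qquad\qquad G::=\emptyset\mid e\mid G;G\mid G\parallel G\mid{?c}\,;(D_1\parallel\dots\parallel D_n)\,;{!c}.$$
Here $d$ is negative, $e$ is a memory event, $c$ is positive, and the $D_j$ are bodies of all the children of $c$.

A *frame* on a position is a body of the root in which every call occurs once, and each positive call lies inside the body of its parent.

Every frame contains the bracket order. That order is itself a frame, which we call *flat*. By induction on the grammar, an immediate edge of a frame is of one of two kinds:

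- a *static* edge goes from a positive move to a negative move, and belongs to the bracket order;
- an *own* edge goes from a negative move or memory event to a positive move or memory event.

To evaluate open terms, we let the environment run the arguments of a free variable finitely many times, in parallel:
$$\frac{\big(N_{i_j}\,\vec z_j\Downarrow w_j\triangleright G_j\big)_{1\le j\le n}}{y\,N_1\cdots N_k\Downarrow v\triangleright{?c}\,;\big(\big\Vert_j\ {?d_j};G_j;{!d_j}\big)\,;{!c}}\ (\mathrm{var})$$
The call $c$ has value $v$. It is a child of the call that introduced $y$, tagged by the index of $y$. The call $d_j$ is a child of $c$, with tag $i_j$ and value $w_j$, and it introduces the fresh variables $\vec z_j$.

A *frame of* a closed term $M$ is ${?d};G;{!d}$, where $M\vec y\Downarrow v\triangleright G$ and the root $d$ has value $v$ and introduces $\vec y$. An *execution of $M$* is an execution on a frame of $M$.

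### 2.2. Gluing

Consider a position on $A\to B$. The children of the root tagged $1$ carry positions $x_i$ on $A$, with polarities reversed. We call their calls and moves *shared*. Removing them leaves a position on $B$.

**Lemma 2.2.** *Let $M:A\to B$ and $N:A$ be closed. Let $X$ be a frame of $M$, and for each $i$ let $Y_i$ be a frame of $N$ on $x_i$, all with disjoint memory events and locations.*

*Then their orders generate a partial order $Z$, and deleting the shared moves from $Z$ gives a frame of $MN$. Every frame of $MN$ arises in this way.*

*Proof.* We evaluate $MN$ while keeping the two terms apart. Let $\rho$ range over lists of bindings $z\mapsto N_z$, in which each free variable of $N_z$ is bound earlier or not at all. Write $P\rho$ for the result of performing these substitutions. *Marked* judgements $\rho\vdash P\Downarrow v\triangleright G$ have the previous rules, with (var) reserved for unbound variables, and the new rule
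$$\frac{\rho,\,z_1\mapsto N_1,\dots,z_k\mapsto N_k\vdash N_z\,z_1\cdots z_k\Downarrow v\triangleright G}{\rho\vdash z\,N_1\cdots N_k\Downarrow v\triangleright{?c};G;{!c}}\ (\mathrm{jump})$$
The call $c$ is a child of the call that introduced $z$, and it introduces $z_1,\dots,z_k$.

*Marked derivations compute $MN$.* The two terms in (jump) coincide after substitution. So dropping the jumps and their moves turns a marked derivation for $P$ into a derivation for $P\rho$.

Every derivation for $P\rho$ arises in this way. We argue by induction on the derivation, and then on the rank in $\rho$ of the head of $P$. If the head is not a bound variable, then $P$ matches the same rule as $P\rho$. Otherwise we jump, and the new head is either not a bound variable or is bound earlier. Hence the frames of $MN$ are the erasures of marked derivations for $x\mapsto N\vdash M\,x\,\vec y$.

*From marked derivations to frames.* Cut such a derivation at its jumps. This gives a *piece* for the root, and a piece for each shared call, starting at the premise of its jump. Colour the root piece left, and change colour at each jump. Free variables of left pieces are unbound or bound to right terms. Those of right pieces are bound to left terms.

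Replace the jump of each call $c$ by (var), taking the pieces of the children of $c$ as premises. These pieces lie above that jump and have the colour of the piece that makes the call $c$. So the left pieces assemble into a derivation of a frame $X$ of $M$, and the right pieces into derivations of frames $Y_i$ of $N$.

*From frames to marked derivations.* Conversely, cut derivations of $X$ and the $Y_i$ at the instances of (var) for shared calls. Again there is a piece for the root and one for each shared call. Start from the root piece, and jump to the piece of each shared call when it is made. The variable being called was bound at the jump of the parent call, or is $x$, so this piece starts with the required term. Each call is made in just one piece, so no piece is visited twice. We obtain a finite marked derivation.

We claim that every piece is visited. Otherwise some unvisited call $c$ has a visited parent $d_0$. Choose them with the piece of $d_0$ as high as possible in the marked derivation. In the frame where $c$ is positive, it lies in the body of $d_0$. So there is a chain
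$$d_0,\ c_1,\ d_1,\ \dots,\ c_n,\ d_n,\ c_{n+1}=c$$
in which $c_{j+1}$ is made in the piece of $d_j$, and $d_j$ is a child of $c_j$. Some $d_j$ is unvisited, since otherwise $c$ would be visited. For the first such $j$, its parent $c_j$ is visited, with a piece higher than that of $d_0$. This contradicts the choice of $d_0$.

*The orders agree.* The marked poset is generated by the own edges of $X$ and the $Y_i$, which are determined piece by piece, and by the static edges of unshared calls. The remaining immediate edges of $X$ and the $Y_i$ lie in the bracket order. The marked poset contains that order, because each call is made above the rule that makes its parent. So the marked poset is $Z$. ∎

## 3. Causal Plays

A term and its context allocate disjoint locations. They constrain each other only through paths that cross moves, and a play records these paths.

### 3.1. Flow graphs

A fence on one side of the interface can affect a relaxed access on the other, so $\mathsf{hb}$ alone is not enough. We give each event $e$, including each move, four *ports*. The three *views* $e^{\mathsf r},e^{\mathsf c},e^{\mathsf a}$ stand for what the thread has released, what it currently knows, and what it could acquire. The fourth port $e^\tau$ is *time*. The ports of one kind form a *layer*.

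**Definition 3.1.** The *flow graph* $\Phi(X)$ of an execution has these ports as vertices. Its edges are:

1. $e^k\to e'^k$ in each layer $k$, when $e'$ is an immediate $\mathsf{po}$-successor of $e$;
2. $f^{\mathsf c}\to f^{\mathsf r}$ for a release fence, $f^{\mathsf a}\to f^{\mathsf c}$ for an acquire fence, and $m^{\mathsf r}\to m^{\mathsf c}\to m^{\mathsf a}$ for a move;
3. a *synchronisation edge* $w^i\to e^j$ when $w$ is a non-initial write and $w\mathrel{\mathsf{rf}^+}e$. Here $i=\mathsf c$ if $w$ is releasing and $i=\mathsf r$ otherwise, while $j=\mathsf c$ if $e$ is acquiring and $j=\mathsf a$ otherwise;
4. $w^\tau\to e^\tau$ when $w$ is a non-initial write and $w\mathrel{\mathsf{rf}}e$.

For $\mathsf{IA}_{\mathsf{ra}}$ we also have the *one-port* graph. There each event is its own only port, serving as both $e^{\mathsf c}$ and $e^\tau$, and the edges are (1) and (4). This section applies to both versions.

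**Lemma 3.2.**

- *(a) $\Phi(X)$ is acyclic. An edge between distinct events is accompanied by a path between their time ports.*
- *(b) For distinct events, $e\mathrel{\mathsf{hb}}e'$ iff there is a path from $e^{\mathsf c}$ to $e'^{\mathsf c}$.*
- *(c) Deleting moves does not change reachability among the remaining $\mathsf c$-ports, time ports and ports of moves.*

*Proof.* All is immediate with one port. With four ports, (a) holds because edges between events follow $(\mathsf{po}\cup\mathsf{rf})^+$, and the edges within an event form no cycle.

For the rest, note that layer $\mathsf r$ can be entered only at a release fence, and layer $\mathsf a$ can be left only at an acquire fence.

(b) Cut a path at its $\mathsf c$-ports. A segment with no synchronisation edge follows $\mathsf{po}$. Any other segment has exactly one such edge. It starts at that write or at an earlier release fence, and ends at that read or at a later acquire fence, so it is an instance of $\mathsf{sw}$. Conversely, each instance of $\mathsf{sw}$ gives a path. When a fence precedes a releasing write or follows an acquiring read, we use layer $\mathsf c$ between them.

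(c) It suffices to avoid the edges (2) at a deleted move $m$. Before $m^{\mathsf r}\to m^{\mathsf c}$, a path has followed $\mathsf{po}$ in layer $\mathsf r$, from a release fence or from the move where it starts. It could have used layer $\mathsf c$ instead. The edge $m^{\mathsf c}\to m^{\mathsf a}$ is symmetric. ∎

The classification of immediate edges gives a fact that we use repeatedly.

> **Polarity.** In the flow graph of a frame, an edge from a move to a memory event starts at a negative move. An edge from a memory event to a move ends at a positive move.

### 3.2. Plays and denotations

**Definition 3.3.** A *play* on a position is a strict partial order $s$ on the ports of its moves such that:

- $s$ contains the flow graph of the flat frame;
- if a port of $m$ is below a port of $m'\ne m$, then $m^\tau<_s m'^\tau$;
- with four ports, $s$ never relates a view to a time port.

A one-port play is thus just a partial order on moves that extends the bracket order.

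**Definition 3.4.** An execution $X$ *realises* a play $s$ on its position, written $X\models s$, if:

- **(R1)** every nonempty path of $\Phi(X)$ between ports of moves is in $s$;
- **(R2)** if $e\mathrel{\mathsf{eco}}e'$, there is no path from $e'^{\mathsf c}$ to $e^{\mathsf c}$ in $\Phi(X)\cup s$.

The *denotation* $[\![M]\!]$ is the set of plays realised by executions of $M$.

So $s$ must contain what $X$ guarantees, and must avoid what $X$ cannot tolerate.

**Lemma 3.5.** *Given (R1), condition (R2) holds for every pair with $e\mathrel{(\mathsf{po}\cup\mathsf{rf})^+}e'$.*

*Proof.* A path from $e'^{\mathsf c}$ to $e^{\mathsf c}$ is accompanied by a time path, which closes a cycle in $\Phi(X)\cup s$. Since $\Phi(X)$ is acyclic, the cycle uses an edge of $s$. By (R1) it gives a cycle in $s$, which is impossible. ∎

**Proposition 3.6 (Adequacy).** *A closed command $M$ converges iff $[\![M]\!]\ne\emptyset$.*

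*Proof.* By Lemma 3.2(b), condition (R2) implies coherence. Conversely, a coherent execution realises the play given by reachability in its own flow graph. ∎

### 3.3. Composition

Application is interpreted by synchronising and hiding, as usual in game semantics.

**Theorem 3.7.** *Let $M:A\to B$ and $N:A$ be closed. Then*
$$[\![MN]\!]=\{\,t{\restriction}B\ \mid\ t\in[\![M]\!],\ \text{and } t{\restriction}x_i\in[\![N]\!]\text{ for all } i\,\}.$$

*Proof.* For $X$, $Y_i$ and $Z$ as in Lemma 2.2, let $Z'$ be $Z$ without the shared moves. Locations are disjoint, so choosing $\mathsf{rf}$ and $\mathsf{mo}$ on $Z'$ amounts to choosing them on each component. Put $\Psi=\Phi(X)\cup\bigcup_i\Phi(Y_i)$. It has the same reachability as $\Phi(Z)$, and its components meet only at ports of moves.

($\supseteq$) Suppose $X\models t$ and $Y_i\models t{\restriction}x_i$. Cut a path of $\Psi\cup t$ at the ports of moves. By (R1), each segment between two such ports is in $t$. So every path between ports of moves is in $t$. In the time layer, this shows that $\mathsf{po}\cup\mathsf{rf}$ is acyclic. With Lemma 3.2(c), it also gives (R1) for $Z'$ and $t{\restriction}B$.

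A violation of (R2) would give a path in $\Psi\cup t$ between two events of the same component. If it meets a move, its first and last move ports belong to that component and are related by $t$. In either case the component itself violates (R2).

($\subseteq$) Suppose $Z'\models s$. Let $t$ be reachability in $\Psi\cup s$ between ports of moves. By Lemma 3.2(c) and (R1), $t{\restriction}B=s$. A cycle in $\Psi\cup s$ would be a cycle of $\Phi(Z)$, or would use an edge of $s$ and give a cycle in $s$. So $t$ is a strict order, and by Lemma 3.2(a) it is a play.

Each component satisfies (R1) by construction. A violation of (R2) in a component would be a path in $\Psi\cup s$, and hence one in $\Phi(Z')\cup s$. ∎

Every closed term is $\beta$-convertible to an applicative combination of closed combinators. The theorem therefore determines $[\![-]\!]$ compositionally from its values on these.

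### 3.4. Probes

Both definability results use the same control structure. Write
$$\mathsf{step}(z,n)=\mathbf{assume}(\mathsf{faa}(z,1)=n),$$
with an acquiring and releasing update.

Fix a frame $K$ without memory events. Fix also a command $\gamma_m$ for each move $m$, and a command $\Theta$, all over some reference variables $\vec z$, which we call *flags*. Add a flag $b_d$ for each non-root negative call $d$. Write $v_c$ for the value of a call $c$, $G_d$ for the block in the body of $d$, and $\vec y_d$ for variables introduced by $d$.

We translate blocks into commands $\ulcorner G\urcorner$, sending $\emptyset$, $;$ and $\parallel$ to $\mathbf{skip}$, $;$ and $\parallel$. A positive call $c$ with parent $d$ and tag $i$ becomes
$$\gamma_{?c};\ \mathbf{assume}(y_{d,i}\,F_1\cdots F_k=v_c);\ \gamma_{!c},$$
where
$$F_j=\lambda\vec y.\ \bigoplus_{d'}\ \big(\mathsf{step}(b_{d'},0);\ \gamma_{?d'};\ \ulcorner G_{d'}\urcorner[\vec y/\vec y_{d'}];\ \gamma_{!d'};\ v_{d'}\big).$$
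The sum ranges over the children of $c$ tagged $j$, and is $\bot$ if there are none. Variables are in scope because each positive call lies in the body of its parent. With $d_0$ the root, the *probe* is
$$\lambda\vec y_{d_0}.\ \mathbf{new}\ \vec z,\vec b:=0\ \mathbf{in}\ \ \gamma_{?d_0};\ (\ulcorner G_{d_0}\urcorner\parallel\Theta);\ (\mathsf{step}(b_d,1)\text{ for all }d);\ \gamma_{!d_0};\ v_{d_0}.$$

**Lemma 3.8.** *The executions of the probe are exactly those whose frame is $K$ with the events of these commands inserted as displayed. In particular, $\gamma_m$ comes after $m$ if $m$ is negative, and just before $m$ if $m$ is positive.*

*Proof.* Every non-initial access to $b_d$ is an update that adds $1$, so the $j$-th one in $\mathsf{mo}$ reads $j-1$. Hence $\mathsf{step}(b_d,0)$ occurs at most once, and the final $\mathsf{step}(b_d,1)$ requires it to occur. So every summand runs exactly once. By induction on the nesting of $K$, the calls made are those of $K$, with the same parents, tags and values. The converse is immediate from (var). ∎

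## 4. Full Abstraction for Release/Acquire

In this section plays have one port. The letters $o$ and $p$ range over negative and positive moves.

### 4.1. Strategies

A term may always have its outputs delayed, or its inputs made less informed. For plays on the same position, write $s\sqsubseteq t$ if, for all $o$ and $p$,
$$o<_s p\ \Longrightarrow\ o<_t p\qquad\text{and}\qquad p<_t o\ \Longrightarrow\ p<_s o.$$
A *strategy* is a set of plays that is upward closed for $\sqsubseteq$. On linear plays, this is the saturation condition of [GM08].

**Lemma 4.1.** *The denotation of a closed term of $\mathsf{IA}_{\mathsf{ra}}$ is a strategy.*

*Proof.* Let $X\models s$ and $s\sqsubseteq t$. By polarity, a path between moves splits into static edges and paths from some $o$ to some $p$. The former are in every play. The latter are in $s$, hence in $t$. This gives (R1).

Consider a path between memory events in $\Phi(X)\cup t$ that meets a move. Its first move is some $p$, and its last is some $o$. Then $p<_t o$, so $p<_s o$, and there is also a path in $\Phi(X)\cup s$. This gives (R2). ∎

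### 4.2. Definability

A term can create a causal link by passing a message. On weak memory it can also *refuse* one, by insisting on reading a stale value. Write $\mathsf{put}(z)$ for storing $1$ in $z$, and $\mathsf{miss}(z)$ for an acquiring load that is assumed to return $0$.

**Proposition 4.2.** *For every play $s$ there is a closed term $M_s$ of $\mathsf{IA}_{\mathsf{ra}}$ with $[\![M_s]\!]=\{t\mid s\sqsubseteq t\}$.*

*Proof.* Take the probe of the flat frame, with $\Theta=\mathbf{skip}$. Use a flag $z_{o,p}$ for each pair $o<_s p$, and a flag $n_p$ for each $p$.

- $\gamma_o$ runs $\mathsf{step}(z_{o,p},0)$ for each $p$ with $o<_s p$, then $\mathsf{miss}(n_p)$ for each $p$ with $p\not<_s o$.
- $\gamma_p$ runs $\mathsf{step}(z_{o,p},1)$ for each $o<_s p$, then $\mathsf{put}(n_p)$.

The values force $\mathsf{rf}$ and $\mathsf{mo}$, so there is one candidate execution $Y$. Attach each of its events to a move: those of $\gamma_m$ to $m$, the first step on $b_d$ to $?d$, the allocations to the initial move, and the final steps to the final move. Every edge of $\Phi(Y)$ either follows $\mathsf{po}$ within one such group or goes up in $s$.

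So $Y$ is an execution, and its paths between moves are in $s$. Each pair $o<_s p$ is a path, through $z_{o,p}$. Splitting paths as in Lemma 4.1, we see that (R1) holds for $t$ exactly when the first clause of $s\sqsubseteq t$ holds.

Assume (R1). By Lemma 3.5, condition (R2) concerns only the pairs consisting of $\mathsf{miss}(n_p)$ in $\gamma_o$ and $\mathsf{put}(n_p)$, where $p\not<_s o$. A path from this put must leave through $p$, and a path to this miss must arrive through $o$. So there is a path between them iff $p<_t o$. Hence (R2) is the second clause of $s\sqsubseteq t$. ∎

### 4.3. Full abstraction and universality

**Theorem 4.3.** *For closed terms $M,N:A$ of $\mathsf{IA}_{\mathsf{ra}}$,*
$$M\lesssim_{\mathsf{ra}}N\iff[\![M]\!]\subseteq[\![N]\!].$$

*Proof.* The implication from right to left follows from Theorem 3.7 and Proposition 3.6.

For the converse, let $s$ be a play on a position $x$ of $A$. Add a new root above $x$, obtaining a play $s^*$ on $A\to\mathbb U$. Polarities on $x$ are reversed, so $s^*\sqsubseteq t$ iff $t{\restriction}x\sqsubseteq s$.

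By Theorem 3.7 and Proposition 4.2, $M_{s^*}\,N$ converges iff $[\![N]\!]$ contains some play below $s$. By Lemma 4.1, this holds iff $s\in[\![N]\!]$. The same applies to $M$, which proves the claim. ∎

The model also contains no computable behaviour that the language lacks.

**Theorem 4.4.** *The denotations of closed terms of $\mathsf{IA}_{\mathsf{ra}}$ are exactly the recursively enumerable strategies.*

*Proof.* Denotations are recursively enumerable, since derivations are finite and $\models$ is decidable. The empty strategy is defined by $\bot$. Any other such strategy has a computable enumeration $(s_n)$, and equals $\bigcup_n[\![M_{s_n}]\!]$. We can choose $n$ using $\oplus$ and recursion. So it suffices to find one term which, given $n$, has the frames of $M_{s_n}$.

In the probe of a flat frame, the code for a call of type $B$ uses only the flags, the variables of that call, and the code for calls at the argument types of $B$. By induction on the finitely many types occurring in $A$, it can therefore be written once, with $n$ and the number of the call as parameters.

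Its finite sequential, parallel and $\oplus$ compositions become loops written with $Y$. The flags are allocated by a loop that extends a table of type $\mathbb N\to\mathbf{ref}$ and passes it to a continuation. All computations on numbers are PCF computations, which produce no events. ∎

### 4.4. Banning weak behaviour

Call a strategy *monotone* if $s\in\sigma$ and $s\subseteq t$ imply $t\in\sigma$. The *causal order* of an execution is $\mathsf{hb}$ restricted to its moves. Causal orders are the counterparts of the complete augmentations of [CC24].

**Theorem 4.5.** *The denotations of closed terms of $\mathsf{IA}_{\mathsf{at}}$ are exactly the recursively enumerable monotone strategies. For two such terms $M,N:A$:*

1. *$M\lesssim_{\mathsf{ra}}N$ iff every causal order of $M$ contains a causal order of $N$ on the same position;*
2. *$M\lesssim_{\mathsf{at}}N$ iff every linear play of $M$ is a play of $N$.*

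*Proof.* In $\mathsf{IA}_{\mathsf{at}}$ we have $\mathsf{eco}=\mathsf{rf}^+$, so (R2) is automatic by Lemma 3.5. Thus $[\![M]\!]$ consists of the plays containing a causal order of $M$. This gives monotonicity, and (1) follows by Theorem 4.3.

Deleting the puts and misses from $M_s$ gives a term $M'_s$ of $\mathsf{IA}_{\mathsf{at}}$. Let $s_0$ be generated by the bracket order and the pairs $o<_s p$. Then $[\![M'_s]\!]=\{t\mid s_0\subseteq t\}$. This set contains $s$. Since $s\sqsubseteq s_0$, it is included in every monotone strategy containing $s$. The proof of Theorem 4.4 now applies to the terms $M'_s$.

For (2), suppose that a test $T$ of $\mathsf{IA}_{\mathsf{at}}$ converges on $M$. By monotonicity, the witness $t$ of Theorem 3.7 may be taken linear. Its restrictions are then linear plays of $M$, which gives one direction. For the other, if $s$ is linear then the first clause of $s^*\sqsubseteq t$ implies the second. So $M'_{s^*}$ has the same denotation as $M_{s^*}$, and tests for $s$. ∎

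Part (2) recovers the theorem of [GM08] in our setting. Part (1) is strictly finer, as the following terms of $\mathsf{IA}_{\mathsf{at}}$ show.

**Example 4.6.** For commands $x,y,x',y'$, consider
$$M=(x;y)\parallel(x';y'),\qquad N=\mathbf{new}\ z:=0\ \mathbf{in}\ (x;\mathsf{faa}(z,1);y)\parallel(x';\mathsf{faa}(z,1);y').$$
The two updates of $N$ are ordered. So $N$ adds either ${!x}<{?y'}$ or ${!x'}<{?y}$ to the causal order of $M$. Every linear play of $M$ satisfies one of these, so the terms are equivalent under SC.

They are not equivalent under release/acquire. Take
$$x=\mathsf{put}(u),\qquad y=\mathsf{miss}(u'),\qquad x'=\mathsf{put}(u'),\qquad y'=\mathsf{miss}(u).$$
Then $M$ converges and $N$ does not. So no semantics determined by linear plays is sound for release/acquire contexts, even on programs that use no weak operation themselves.

## 5. Full Abstraction for C++20 Atomics

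We now use four ports. A new difficulty appears. A context cannot inspect an $\mathsf a$-port without an acquire fence, and that fence affects everything the context does afterwards. So we cannot test the ports independently.

We proceed in two steps. First we determine exactly what *fence-free* terms can do. Then we reduce every context to a fence-free one, by making it ask the tested term to issue its fences.

### 5.1. Scenarios

The *sources* of a position are the ports $o^{\mathsf r},o^{\mathsf c},o^\tau$ of its negative moves. The *sinks* are the ports $p^{\mathsf c},p^{\mathsf a},p^\tau$ of its positive moves. We write $u$ for sources and $v$ for sinks.

**Definition 5.1.** A *scenario* is a pair $\kappa=(K,s)$, where $K$ is a frame without memory events and $s$ is a play containing $\Phi(K)$. A play $t$ on the same position *fits* $\kappa$ if:

- **(S1)** $t$ contains $\Phi(K)$;
- **(S2)** $u<_s v$ implies $u<_t v$;
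- **(S3)** $v<_t u$ implies $v<_s u$, when $u$ and $v$ are views.

Write $\mathrm{Fit}(\kappa)$ for the set of plays that fit $\kappa$.

Each position has finitely many scenarios. Note that $s$ itself fits $(K,s)$.

**Lemma 5.2.** *If $T$ is closed and fence-free, then $[\![T]\!]$ is a union of sets $\mathrm{Fit}(\kappa)$.*

*Proof.* Let $Y\models s$ be an execution of $T$, and let $K$ be its frame without the memory events. By (R1), $(K,s)$ is a scenario. We show that $Y$ realises every $t$ that fits it.

For (R1), take a path between move ports with no move port in its interior. An edge within a move is in every play. A path of $\mathsf{po}$ edges is in $t$ by (S1).

Any other path uses an edge of kind (3) or (4). By polarity, it goes from a negative move to a positive move. There are no fences, so a path of views changes layer only at synchronisation edges, which go from $\{\mathsf r,\mathsf c\}$ to $\{\mathsf c,\mathsf a\}$. The path therefore goes from a source to a sink. It is in $s$, and so in $t$ by (S2).

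For (R2), take a path in $\Phi(Y)\cup t$ between $\mathsf c$-ports of memory events, and suppose that it meets a move. For the same reasons, its first move port is a view sink $v$ and its last is a view source $u$. Then $v<_t u$, so $v<_s u$ by (S3). Hence there is such a path in $\Phi(Y)\cup s$ too. ∎

### 5.2. Definability

To realise a scenario, we handle each source and each view sink in its own side thread. This keeps the layers from contaminating one another. Write $\mathsf{get}(z)$ for a load that is assumed to return $1$. Superscripts give access modes.

**Proposition 5.3.** *For every scenario $\kappa$ there is a closed fence-free term $T_\kappa$ with $[\![T_\kappa]\!]=\mathrm{Fit}(\kappa)$.*

*Proof.* Let $\kappa=(K,s)$. Use flags $z_u,y_u$ for each source, and $z_v,n_v$ for each view sink. Take the probe of $K$ with
$$\begin{aligned}
\gamma_o&=\mathsf{put}^{\mathrm{rlx}}(z_{o^{\mathsf r}});\ \mathsf{put}^{\mathrm{rel}}(z_{o^{\mathsf c}});\ \mathsf{put}^{\mathrm{rlx}}(z_{o^\tau}),\\
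\gamma_p&=\mathsf{get}^{\mathrm{acq}}(z_{p^{\mathsf c}});\ \mathsf{get}^{\mathrm{rlx}}(z_{p^{\mathsf a}});\ \big(\mathsf{get}^{\mathrm{rlx}}(y_u)\text{ for each source }u<_s p^\tau\big).
\end{aligned}$$
Let $\Theta$ be the parallel composition of the following threads, with one $R_u$ per view source, one $S_v$ per view sink, and one $W_u$ per time source:
$$\begin{aligned}
R_u&=\mathsf{get}^{\mathrm{acq}}(z_u);\ \big(\mathsf{miss}(n_v)\text{ for each view sink }v\not<_s u\big);\ \mathsf{put}^{\mathrm{rel}}(y_u),\\
S_v&=\big(\mathsf{get}^{\mathrm{acq}}(y_u)\text{ for each source }u<_s v\big);\ \mathsf{put}^{\mathrm{rel}}(n_v);\ \mathsf{put}^{\mathrm{rel}}(z_v),\\
W_u&=\mathsf{get}^{\mathrm{rlx}}(z_u);\ \mathsf{put}^{\mathrm{rlx}}(y_u).
\end{aligned}$$
Each of these flags is written once after initialisation, so there is one candidate execution $Y$.

*$Y$ is an execution.* List the moves in any linear order that extends the time order of $s$.

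- After each $o$, insert its step if it has one, then $\gamma_o$, then the threads of its sources.
- Before each $p$, insert the threads of its sinks, then $\gamma_p$.
- Put the allocations just after the initial move, and the final steps just before the last $\gamma_p$.

All $\mathsf{po}$ and $\mathsf{rf}$ edges go forward in this list, so their union is acyclic. The linear order was arbitrary, so every time path between moves is in $s$.

*(R1) is equivalent to (S1) and (S2).* Each edge of $\Phi(K)$ is a $\mathsf{po}$ path. Each pair $u<_s v$ is a path: through $R_u$ and $S_v$ for views, and through $W_u$ for time. So (R1) implies (S1) and (S2).

Conversely, assume these two conditions, and take a path between move ports with no move port inside. As in Lemma 5.2, we may suppose that it uses an edge of kind (3) or (4), and so goes from a source to a sink. If it is a time path, it is in $s$ by the previous paragraph, and so in $t$.

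Along a path of views, the layer never decreases in the order $\mathsf r<\mathsf c<\mathsf a$. So a path that starts at the initial move or ends at the final move is in every play. Suppose it does neither. The edges between steps lead only to the final move, so the path enters a side thread through some flag $z_u$.

It cannot enter $W_u$, since it would arrive in layer $\mathsf a$, from which it can only reach the final move. So it starts at a view source $u$ and enters $R_u$. It must continue through $y_u$ to some $S_v$ with $u<_s v$, and through $z_v$ to $v$. It is therefore in $t$ by (S2).

*Given (R1), (R2) is equivalent to (S3).* By Lemma 3.5, we need only consider $\mathsf{miss}(n_v)$ in $R_u$ against $\mathsf{put}(n_v)$ in $S_v$, where $v\not<_s u$.

If $v<_t u$, there is a path from this put through $z_v$, $v$, $u$ and $z_u$ to this miss. Conversely, any path from the put to the miss must meet a move. Its first move port is $v$ or a port of the final move. Its last is $u$ or a port of the initial move. In a play, no other move comes after the final move or before the initial move. So the two ports are $v$ and $u$, and $v<_t u$. ∎

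### 5.3. Exporting fences

Let $M:A$ be a term of $\mathsf{IA}_{20}$ with no free variable except $\mathsf{sc}$. Put $B=A\to\mathbb U\to\mathbb U\to\mathbb U\to\mathbb U$, and define the closed term
$$\widehat M=\lambda k^B.\ \mathbf{new}\ g:=0\ \mathbf{in}\ k\ (M[\mathsf{sc}_g/\mathsf{sc}])\ \mathsf{acq}\ \mathsf{rel}\ \mathsf{sc}_g.$$
By Theorem 3.7, $[\![\widehat M]\!]$ is determined by $[\![\lambda\mathsf{sc}.M]\!]$.

In every position of $\widehat M$, the root has exactly one child. Let $[\![\widehat M]\!]^\circ$ be the set of restrictions of its plays to the subtree of that child. These are plays on $B$. The *observable behaviour* of $M$ is
$$\mathrm{Obs}(M)=\{\kappa\mid\text{some play of }[\![\widehat M]\!]^\circ\text{ fits }\kappa\}.$$

**Theorem 5.4.** *For all such terms $M,N:A$ of $\mathsf{IA}_{20}$,*
$$M\lesssim_{20}N\iff\mathrm{Obs}(M)\subseteq\mathrm{Obs}(N).$$

*Proof.* Given a context $T\,[-]$, abstract its three fences as variables. This gives a closed fence-free $T':B$ such that $\widehat M\,T'$ is $\beta$-convertible to the program run for $T\,M$. Conversely, every closed fence-free $T':B$ corresponds in this way to the context $T'\,[-]\,\mathsf{acq}\,\mathsf{rel}\,\mathsf{sc}$.

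By Theorem 3.7 and Proposition 3.6, $\widehat M\,T'$ converges iff $[\![\widehat M]\!]^\circ$ meets $[\![T']\!]$.

By Lemma 5.2, each $[\![T']\!]$ is a union of sets $\mathrm{Fit}(\kappa)$. So inclusion of observable behaviours implies refinement. By Proposition 5.3, each $\mathrm{Fit}(\kappa)$ is some $[\![T']\!]$. So refinement implies inclusion. ∎

**Remark 5.5.** Suppose that terms and contexts also share a fixed list of global references. We allocate these next to $g$ and pass them to $k$, and the proof is unchanged.

The same device extends Theorem 4.3 to release/acquire with global references and SC fences, where $\mathsf{sc}_g=\mathsf{faa}(g,0)$. We omit $\mathsf{acq}$ and $\mathsf{rel}$ from $\widehat M$ and use one-port plays. Then $\widehat M\,M_s$ converges iff $s\in[\![\widehat M]\!]^\circ$, by Lemma 4.1 and Proposition 4.2. So refinement is inclusion of the sets $[\![\widehat M]\!]^\circ$. This is the memory model of [DBG18] without non-atomics, now for arbitrary higher-order programs.

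## 6. Conclusion

Under sequential consistency, a context can wait for an event but cannot insist on not having heard of it. Its tests are therefore monotone, and it sees only interleavings. Stale reads remove this limitation. The causal structure that [CC24] uses as a tool then becomes observable, and weak behaviour takes its place among the effects that a condition on strategies can ban.

Three extensions remain open. Non-atomic accesses make data races undefined behaviour, and would require incomplete plays. SC accesses would require ports for their global order. Finally, our proofs use the acyclicity of $\mathsf{po}\cup\mathsf{rf}$, so they do not apply to models that allow load buffering.
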